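\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\newcommand{\M}{\mathcal{M}}

\title{The Segre strata of vector bundles on a curve\\
by counting subsheaves of an extension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

Fix an algebraically closed field $K$ of any characteristic and a smooth
projective curve $C$ over $K$ of genus $g\ge2$. A stable bundle $E$ of
rank $2$ and degree $d$ on $C$ has a Segre invariant $s$, the least value
of $d-2\deg L$ for a line subbundle $L\subset E$. Every $s\equiv d\pmod 2$
with $0<s\le g$ occurs. The bundles with a given invariant form an
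irreducible variety of dimension $\min(3g+s-2,\,4g-3)$, and the maximal
line subbundles of its general member form a scheme of dimension
$\max(s-g+1,0)$ (see \cite{ln}, \cite{ma}).

Brambila-Paz and Lange \cite{bl} extended this picture to rank $r$ under
the assumption $g\ge\frac{r+1}{2}$. This paper gives a short proof of
their theorem which needs no such assumption.

For a vector bundle $E$ of rank $r$ and degree $d$, and for
$1\le k\le r-1$, put
$$s_k(E)=\min\{kd-r\deg F : F\subset E\text{ a subbundle of rank }k\}.$$
The subbundles attaining the minimum are called \emph{maximal}. They form a
projective scheme $M_k(E)$. Let $\widehat M_k(E)$ be the closure in
$M_k(E)$ of the set of those $F$ for which $F$ and $E/F$ are stable. In the
moduli space $\M(r,d)$ of stable bundles, the equation $s_k(E)=s$ defines a
locally closed stratum $\M(r,d,k,s)$. Let $\M^0(r,d,k,s)$ be the closure in
this stratum of the set of $E$ with $\widehat M_k(E)\ne\emptyset$. The
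result is the following (Theorem \ref{main}).

\medskip
{\it Let $g\ge2$, $\;0<s\le k(r-k)(g-1)+r-1$ and $s\equiv kd\pmod r$. Then
the stratum $\M(r,d,k,s)$ is nonempty, irreducible and equal to
$\M^0(r,d,k,s)$. Its dimension is
\begin{equation}\tag{A}
\begin{cases}
(r^2+k^2-rk)(g-1)+s+1&\text{if }s<k(r-k)(g-1),\\
r^2(g-1)+1&\text{if }s\ge k(r-k)(g-1),
\end{cases}
\end{equation}
and its general member $E$ satisfies}
\begin{equation}\tag{B}
\dim M_k(E)=\dim\widehat M_k(E)=\max\bigl(s-k(r-k)(g-1),\,0\bigr).
\end{equation}

The hard part is the existence of the bundles, known as Lange's conjecture
\cite{l1}. In \cite{bl} they are obtained by elementary transformations of
a general bundle, with the help of two theorems of Hirschowitz \cite{hi}:
the upper bound for $s_k$, and the non-speciality of the tensor product of
two general bundles. Teixidor i Bigas \cite{te} treated the generic curve by
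degeneration. The conjecture for all curves of genus $g\ge2$ was settled by
Ballico \cite{ba} and by Russo and Teixidor i Bigas \cite{rt}; the latter
paper also contains the irreducibility and the dimensions. So it is the
proof, and not the statement, which is new here.

The simplest complete proof we know of is that of \cite{rt}. It combines
the non-speciality theorem, Lange's lower bound for the invariants of a
general bundle, a case analysis of destabilizing subbundles for $0<s\le r$
with an exceptional case in genus $2$, and elementary transformations to
pass from $s$ to $s+r$. Recently Goller and Lin \cite[Corollary 2.4]{gl}
gave a shorter argument for $s\ge k(r-k)(g-1)$, which again rests on the
non-speciality theorem.

None of these ingredients is used below. The idea is to replace stability
by a stronger property which passes to extensions, namely an upper bound
for the dimensions of all Quot schemes of the bundle. Line bundles have
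this property, and one dimension count without case distinctions
(Proposition \ref{key}) carries it over to a very general extension. This
gives at once the stability of the extension, the maximality of the
subbundle, and the bound on $\dim M_k(E)$ from which (A) and (B) follow.
Hirschowitz's upper bound comes out as a consequence.

The count has several precedents. The criterion for lifting a subsheaf to
an extension goes back to Narasimhan and Ramanan \cite{nr1} and is used for
Segre invariants in \cite{ln}, \cite{rt} and \cite{ch}. Sorting the
subobjects of an extension by their traces on its two ends is a standard
device for quiver Grassmannians (see \cite{cc}, \cite{cefr}). Estimates by
the Euler form in which a cross term is discarded appear in Schofield's work
on quivers \cite{sc} and in the proof of the non-speciality theorem in
\cite{rt}. In Section 4, the parameter space is essentially that of
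\cite{l1} and \cite{bl}, and the irreducibility argument is that of
\cite{rt}.

\section{Sparse bundles}

The \emph{type} of a coherent sheaf on $C$ is the pair formed by its rank
and degree, and $\mu=\deg/\rk$ denotes the slope of a vector bundle. We set
$\dim\emptyset=-\infty$. For a real number $\lambda$ and coherent sheaves
$X,Y$ put
$$\chi_\lambda(X,Y)=\rk X\,\deg Y-\rk Y\,\deg X-\lambda\,\rk X\,\rk Y.$$
This is additive on short exact sequences in each argument, and is a
non-increasing function of $\lambda$. On a smooth curve $\Ext^2(X,Y)=0$,
and the Riemann--Roch theorem reads
\begin{equation}\label{rr}
\dim\Hom(X,Y)-\dim\Ext^1(X,Y)=\chi_{g-1}(X,Y).
\end{equation}

Let $H$ be a coherent subsheaf, not necessarily saturated, of a vector
bundle $E$. Write $Q(E,H)$ for the Quot scheme of all subsheaves of $E$
having the same type as $H$. We call $E$ \emph{$\lambda$-sparse} if
$$\dim Q(E,H)\le\chi_\lambda(H,E/H)
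\qquad\text{for every subsheaf }H\subset E.$$
A $\lambda$-sparse bundle is also $\lambda'$-sparse for every
$\lambda'\le\lambda$.

\begin{lemma}\label{easy}
{\rm(a)} A line bundle is $\lambda$-sparse for every $\lambda$.

{\rm(b)} If $E$ is $\lambda$-sparse of rank $r$, then
$s_j(E)\ge\lambda j(r-j)$ for $0<j<r$. In particular $E$ is stable if
$\lambda>0$.
\end{lemma}

\begin{proof}
(a) For $H=0$ both sides of the inequality vanish. The other subsheaves of
a line bundle $L$ are the $L(-D)$ with $D$ an effective divisor, and for
these both sides equal $\deg D$.

(b) For a subbundle $H$ of rank $j$ the scheme $Q(E,H)$ is nonempty, so
$0\le\chi_\lambda(H,E/H)=j\deg E-r\deg H-\lambda j(r-j)$.
\end{proof}

\begin{rem}\label{open}
If $F\subset E$ is a maximal subbundle of rank $k$, then every subsheaf of
the same type is saturated, and $M_k(E)=Q(E,F)$. Relative Quot schemes are
projective and commute with base change. Hence, in a family of vector
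bundles, the dimension of the scheme of subsheaves of a given type is upper
semicontinuous. In particular $s_k$ is lower semicontinuous and stability
is an open condition. In a family of extensions $0\to F\to E\to G\to0$ with
$\rk F=k$, the condition that $F$ is maximal is therefore open. So is the
condition that $F$ is maximal and $\dim M_k(E)\le m$, for any given $m$.
All these conditions are unaffected by extension of the ground field.
\end{rem}

\section{Subsheaves of an extension}

In this section $K$ is assumed to be uncountable.

\begin{propn}\label{key}
Let $0<\lambda\le g-1$, and let $F$ and $G$ be $\lambda$-sparse bundles
with $\mu(G)-\mu(F)\ge\lambda$. Then there is an extension
$0\to F\to E\to G\to0$ in which $E$ is $\lambda$-sparse.
\end{propn}

\begin{proof}
The affine space $V=\Ext^1(G,F)$ carries the tautological family of
extensions
$$0\to F\to E_e\xrightarrow{\ p\ }G\to0,\qquad e\in V.$$
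To a subsheaf $H\subset E_e$ we attach the sheaves
$$F'=H\cap F,\qquad F''=F/F',\qquad G'=p(H),\qquad G''=G/G'.$$
They fit into exact sequences
\begin{equation}\label{seq}
0\to F'\to H\to G'\to0,\qquad 0\to F''\to E_e/H\to G''\to0.
\end{equation}

The pairs $(e,H)$ with $H$ of a fixed type form a relative Quot scheme over
$V$. The sheaves $G''=\operatorname{coker}(F\to E_e/H)$ form a coherent
family over this scheme. By generic flatness the scheme is a finite union
of irreducible locally closed subvarieties $Z$ over which this family is
flat. It suffices to prove, for each $Z$, that
\begin{equation}\label{goal}
\dim Z-\dim V\le\chi_\lambda(H,E_e/H),\qquad (e,H)\in Z.
\end{equation}
Indeed, outside a proper closed subset of $V$ the fibres of $Z\to V$ have
dimension at most $\dim Z-\dim V$. All types together give countably many
$Z$. As $K$ is uncountable, some $e\in V$ avoids all the corresponding
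closed subsets, and then $E_e$ is $\lambda$-sparse.

Over $Z$ the families $E_e/H$ and $G''$ are flat, hence so is the family of
kernels $F''$. Thus $(e,H)\mapsto(F',G')$ is a morphism $\psi$ from $Z$ to
the product of a Quot scheme of $F$ and a Quot scheme of $G$. Since $F$ and
$G$ are $\lambda$-sparse, this product has dimension at most
$\chi_\lambda(F',F'')+\chi_\lambda(G',G'')$.

To bound the fibres of $\psi$, fix $F'\subset F$ and $G'\subset G$. The
subsheaves $H\subset E_e$ giving rise to this pair correspond, by
$H\mapsto H/F'$, to the splittings of
$$0\to F''\to p^{-1}(G')/F'\to G'\to0.$$
The class of this sequence is the image of $e$ under the linear map
$$V=\Ext^1(G,F)\longrightarrow\Ext^1(G',F)\longrightarrow\Ext^1(G',F''),$$
which is surjective because $\Ext^2$ vanishes. So a splitting exists only
for $e$ in a subspace of codimension $\dim\Ext^1(G',F'')$, and for each
such $e$ the splittings are parametrized by an affine space of dimension
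$\dim\Hom(G',F'')$. By \eqref{rr} the fibre of $\psi$ has dimension at most
$$\dim V+\chi_{g-1}(G',F'')\le\dim V+\chi_\lambda(G',F'').$$
Adding the two bounds and using \eqref{seq}, we get
\begin{align*}
\dim Z-\dim V
&\le\chi_\lambda(F',F'')+\chi_\lambda(G',G'')+\chi_\lambda(G',F'')\\
&=\chi_\lambda(H,E_e/H)-\chi_\lambda(F',G'').
\end{align*}

Finally, $F$ and $G$ are stable by Lemma \ref{easy}(b). Hence
$\deg F'\le\mu(F)\rk F'$ and $\deg G''\ge\mu(G)\rk G''$; these inequalities
also hold when the ranks are zero. Therefore
$$\chi_\lambda(F',G'')\ge
\rk F'\,\rk G''\,\bigl(\mu(G)-\mu(F)-\lambda\bigr)\ge0,$$
which proves \eqref{goal}.
\end{proof}

\begin{cor}\label{exist}
There are $(g-1)$-sparse bundles of every rank $n\ge1$ and every degree $a$.
\end{cor}

\begin{proof}
For $n=1$ this is Lemma \ref{easy}(a). For $n>1$ take a line bundle $F$ of
degree $-b$ and, by induction, a $(g-1)$-sparse bundle $G$ of type
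$(n-1,a+b)$. If $b$ is large, then $\mu(G)-\mu(F)\ge g-1$ and Proposition
\ref{key} applies.
\end{proof}

Corollary \ref{exist} says that there are bundles whose nonempty Quot
schemes all have the expected dimension. This was known by other methods
(see \cite{go}).

\section{Existence of stable extensions}

From now on $K$ is again arbitrary. Fix integers $r,d,k,s$ with
\begin{equation}\label{range}
0<k<r,\qquad 0<s\le k(r-k)(g-1)+r-1,\qquad s\equiv kd\pmod r,
\end{equation}
and put
$$d_1=\frac{kd-s}{r},\qquad d_2=d-d_1,\qquad
m=\max\bigl(s-k(r-k)(g-1),\,0\bigr).$$
Note that $m<r$. We consider extensions of vector bundles
\begin{equation}\label{ext}
0\to F\to E\to G\to0,\qquad
F\text{ of type }(k,d_1),\quad G\text{ of type }(r-k,d_2).
\end{equation}
For these, $kd-r\deg F=s$ and $\mu(G)-\mu(F)=\frac{s}{k(r-k)}$.

\begin{thm}\label{stable}
There is an extension \eqref{ext} such that
\begin{itemize}
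\item[\rm(i)] $F$, $G$ and $E$ are stable;
\item[\rm(ii)] $F$ is maximal in $E$, that is, $s_k(E)=s$;
\item[\rm(iii)] $\dim M_k(E)\le m$.
\end{itemize}
\end{thm}

\begin{proof}
Suppose first that $K$ is uncountable. Put
$$\lambda=\min\Bigl(\frac{s}{k(r-k)},\,g-1\Bigr)>0,
\qquad\text{so that}\qquad s-\lambda k(r-k)=m.$$
By Corollary \ref{exist} we can choose $F$ and $G$ to be $\lambda$-sparse,
and by Proposition \ref{key} we can then choose $E$ to be $\lambda$-sparse.
Lemma \ref{easy}(b) gives (i), and also
$$s\ge s_k(E)\ge\lambda k(r-k)=s-m>s-r.$$
Since $s_k(E)\equiv s\pmod r$, this proves (ii). Moreover
$$\dim M_k(E)=\dim Q(E,F)\le\chi_\lambda(F,G)=m,$$
which is (iii).

If $K$ is countable, take such an extension over an uncountable
algebraically closed field $K'\supset K$. It comes from an extension of
vector bundles on $C\times\operatorname{Spec}R$ for some finitely generated
$K$-algebra $R\subset K'$. By Remark \ref{open}, conditions (i)--(iii) hold
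on a nonempty open subset of $\operatorname{Spec}R$, and this subset has a
$K$-point.
\end{proof}

\section{The strata $\M(r,d,k,s)$}

To pass from one extension to the whole stratum we need three standard
facts on moduli, valid in every characteristic.

\begin{itemize}
\item[(a)] Stable bundles have only scalar endomorphisms, and their coarse
moduli space $\M(n,a)$ is irreducible of dimension $n^2(g-1)+1$ (see
\cite{se}).

\item[(b)] Every vector bundle belongs to a family over an irreducible
variety in which all stable bundles of the same type occur (cf.\
\cite[Proposition 2.6]{nr2}). Indeed, after one twist all these bundles are
globally generated of positive degree. Each is then an extension of its
determinant by a trivial bundle, and such extensions are parametrized by a
vector bundle over a component of $\operatorname{Pic}C$.

\item[(c)] Let $F_t$, $G_t$ be families of vector bundles over a variety
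$T$ with $\Hom(G_t,F_t)=0$ for all $t$. Then the spaces $\Ext^1(G_t,F_t)$
form a vector bundle on $T$. Its projective bundle of lines carries a
family of extensions, whose member at each point has a class spanning the
corresponding line (see \cite{l2}).
\end{itemize}

Choose families of stable bundles over irreducible varieties $T_1$, $T_2$
whose classifying maps to $\M(k,d_1)$ and $\M(r-k,d_2)$ are dominant with
finite fibres. (In the stable locus of a family as in (b), take the closure
of a closed point of the generic fibre of the classifying map, and shrink
it.) For a pair $(F,G)$ in $T_1\times T_2$, stability and $\mu(F)<\mu(G)$
give $\Hom(G,F)=0$. Hence $\dim\Ext^1(G,F)=s+k(r-k)(g-1)$ by \eqref{rr}.
Let $P\to T_1\times T_2$ be the projective bundle provided by (c). It is
irreducible, and
\begin{equation}\label{dimP}
\begin{aligned}
\dim P&=\bigl(k^2+(r-k)^2\bigr)(g-1)+2+s+k(r-k)(g-1)-1\\
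&=r^2(g-1)+1+s-k(r-k)(g-1).
\end{aligned}
\end{equation}
Let $U\subset P$ be the open set where conditions (i) and (ii) of Theorem
\ref{stable} hold, and let $U_0\subset U$ be the open set where (iii) holds
as well. Taking middle terms defines a morphism
$$\phi:U\longrightarrow\M(r,d,k,s).$$

\begin{lemma}\label{dense}
The set $U_0$ is nonempty and $\phi$ has dense image.
\end{lemma}

\begin{proof}
Consider any extension \eqref{ext} with $E\in\M(r,d,k,s)$. It does not
split. Also $\Hom(G,F)=0$, since a nonzero map $G\to F$ would give a
nonzero nilpotent endomorphism of $E$. Place $F$ and $G$ in families as in
(b), and apply (c) to the open subset of the product of their bases on
which $\Hom(G_t,F_t)=0$. We obtain an irreducible family of extensions
containing the given one.

The images of $T_1$ and $T_2$ contain dense open subsets of the moduli
spaces, so the general member of this family occurs in $P$. By Remark
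\ref{open} it occurs in $U$. Hence $E$ lies in the closure of $\phi(U)$. If
we start from the extension of Theorem \ref{stable}, the general member
even occurs in $U_0$.
\end{proof}

\begin{lemma}\label{fibre}
For $E\in\phi(U)$ we have $\dim\phi^{-1}(E)\le\dim\widehat M_k(E)$.
\end{lemma}

\begin{proof}
Let $Y$ be the reduced fibre, and $E_y$ the middle term at $y\in Y$. The
spaces $\Hom(E,E_y)$ are one-dimensional, so they form a line bundle on
$Y$. Up to a twist by this line bundle, the family $E_y$ is the constant
family $E$. The subbundles $F_y\subset E_y$ therefore define a morphism
$Y\to\widehat M_k(E)$.

This morphism has finite fibres. A subbundle $F\subset E$ in its image
determines the isomorphism classes of $F$ and $E/F$, which leaves finitely
many points of $T_1\times T_2$. Over each of them it determines the
extension class up to automorphisms of $F$ and $E/F$, and these are
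scalars.
\end{proof}

\begin{thm}\label{main}
Let $g\ge2$ and let $r,d,k,s$ satisfy \eqref{range}. Then $\M(r,d,k,s)$ is
nonempty, irreducible and equal to $\M^0(r,d,k,s)$. Its dimension is given
by {\rm(A)}, and its general member satisfies {\rm(B)}.
\end{thm}

\begin{proof}
The first assertion follows from Lemma \ref{dense}, since $U$ is
irreducible and $\phi(U)\subset\M^0(r,d,k,s)$. Let $n$ be the dimension of
the stratum. Then $n\le\dim P$ and $n\le r^2(g-1)+1$, so \eqref{dimP} gives
$\dim P-n\ge m$. For $E\in\phi(U_0)$, the theorem on the dimension of
fibres, Lemma \ref{fibre} and the definition of $U_0$ now yield
$$m\le\dim P-n\le\dim\phi^{-1}(E)\le\dim\widehat M_k(E)
\le\dim M_k(E)\le m.$$
So equality holds throughout. The equation $n=\dim P-m$ is (A). Moreover
(B) holds on $\phi(U_0)$, which is constructible and dense in the stratum
and hence contains a dense open subset of it.
\end{proof}

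\begin{rem}
Exactly one $s\ge k(r-k)(g-1)$ satisfies \eqref{range}, and by (A) its
stratum is dense in $\M(r,d)$. By (b) and the semicontinuity of $s_k$, every
vector bundle $E$ of rank $r$ therefore satisfies
$$s_k(E)\le k(r-k)(g-1)+r-1.$$
This is the bound of Hirschowitz \cite{hi}. It shows that Theorem
\ref{main} covers all nonempty strata. (In the introduction of the arXiv
version of \cite{bl}, the term $r-1$ in the range of $s$ is misprinted as
$r+1$, and the term $s+1$ in (A) as $s-1$. The dimension formula in Theorem
4.2 of that paper agrees with (A).)
\end{rem}

\end{document}
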